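\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp clique bounds for Paley-like graphs]{Sharp clique bounds for Paley-like graphs from vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $\F_q$-vector space $U\subsetneq \F_{q^n}$, let $G_U$ be the graph on $\F_{q^n}$ in which two distinct elements are adjacent when their product lies in $U$. We determine the largest clique number of $G_U$ among the spaces $U$ of any given dimension $d$; this was known for $d\in\{1,2,n-1\}$. We also obtain the sharp form of a bound of Reis that takes subfields into account, lowering its constant $7/8$ to the optimal $2/3$. Finally, for fixed $q$ and $c\ge 3$, we prove that every $U$ of codimension $c$ yields a clique of size $q^{n/2-O(n^{1-1/(c-1)})}$, and that the error term has the correct order for almost all such $U$.
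\end{abstract}

\maketitle

\section{Introduction}
Given a prime power $q\equiv 1\pmod 4$, the Paley graph joins two elements of the finite field $\F_q$ when they differ by a non zero square. Estimating its clique number is a long-standing problem. See~\cite{hp} for the case where $q$ is prime, and~\cite{kyy} for variants in which the difference is replaced by a polynomial in two variables.

Reis~\cite{reis} introduced an analogue in which addition and multiplication exchange roles. For a proper $\F_q$-vector space $U\subsetneq\F_{q^n}$ of dimension $d_U$, his graph $G_U$ joins two distinct elements $a,b\in\F_{q^n}$ when $ab\in U$. He computed the clique number $\omega(G_U)$ for $d_U\in\{1,2,n-1\}$, and hence its maximum over all $U$. For the other dimensions he used a sum-product estimate of Bourgain and Glibichuk to show that $\omega(G_U)$ is at most about $q^{7d_U/8}$, unless $U$ contains a dilate of a large subfield. Godard and Reis~\cite{gr} later studied the graphs that arise from quadratic forms other than $ab$. To our knowledge, the bounds in~\cite{reis} have not been improved.

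Here we replace these bounds by sharp ones. The main tool is the linear Kneser theorem of Hou, Leung and Xiang~\cite{hlx}. The smallest dimension of a product of two vector spaces was derived from that theorem by Eliahou, Kervaire and Lecouvey~\cite{ekl}, and their formula accounts for the cliques that are vector spaces. To obtain exact values we also have to control the remaining cliques. We then turn to lower bounds. A hyperplane always yields a clique of size about $q^{n/2}$, and we show that the exponent stays at $n/2-o(n)$ for \emph{every} space of bounded codimension. We also find the order of the second term for almost all such spaces. This part relies on algebraic curves over finite fields.

Section 2 contains the statements of Theorems~\ref{thm:max}, \ref{thm:sub} and~\ref{thm:codim}. In Section 3 we refine the description of maximal cliques from~\cite{reis} and deduce the first two theorems. Section 4 deals with systems of bilinear forms, and in Section 5 we use curves to produce large subspaces on which such a system vanishes. These results are applied in Section 6 to prove Theorem~\ref{thm:codim}.

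\section{Main results}
We fix a power $q$ of a prime $p$ and an integer $n\ge 2$. Vector spaces in $\F_{q^n}$ and their dimensions are taken over $\F_q$, unless another field is named. For two such spaces $V$ and $W$, we write $VW$ for the space spanned by the products $vw$ with $v\in V$ and $w\in W$, and we define the powers $V^j$ accordingly. The statements below use the following quantities.

\begin{definition}
For a non zero vector space $U\subsetneq\F_{q^n}$, let $D_U$ be the largest divisor $h$ of $n$ such that $a^2\F_{q^h}\subseteq U$ for some $a\ne0$. If there is no such divisor, we put $D_U=1$.
\end{definition}

\begin{definition}
For integers $1\le d<n$ and $D\ge1$, let
$$T=T(n,d,D):=\max_{h\mid n,\ h\le D}h\left\lfloor\frac{d+h}{2h}\right\rfloor,\qquad
\Omega_q(n,d,D):=\begin{cases}q^T+1&\text{if } d=2T,\\ q^T&\text{otherwise.}\end{cases}$$
When $D=d$, we shorten these to $T(n,d)$ and $\Omega_q(n,d)$.
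\end{definition}

In other words, $T$ is the largest product $ih$ such that $h\mid n$, $h\le D$ and $(2i-1)h\le d$. The choice $h=1$ shows that $T\ge\lceil d/2\rceil$. Our first result solves the extremal problem in every dimension.

\begin{theorem}\label{thm:max}
For $1\le d<n$, let $\omega_{q,n}(d)$ be the maximum of $\omega(G_U)$ over the vector spaces $U\subsetneq\F_{q^n}$ of dimension $d$. Then the following hold:
\begin{enumerate}[1.]
\item If $q=2$, $T(n,d)\le2$ and either $d\le2$ or $d+1$ divides $n$, then $\omega_{q,n}(d)=d+2$;
\item In all other cases, $\omega_{q,n}(d)=\Omega_q(n,d)$.
\end{enumerate}
\end{theorem}

Item 1 only concerns $d\le4$. Since $T(n,n-1)=\lfloor n/2\rfloor$, the case $d=n-1$ is Theorem 2.3 in~\cite{reis}.

The other main result of~\cite{reis} (Theorem 2.4 there) states that either $\omega(G_U)\le d_U+2$ or $\omega(G_U)=q^t+r$, where
$$r+t\le d_U\quad\text{and}\quad t\le\max\left\{D_U,\ \frac78d_U+\frac{7}{32\log_2q}\right\}.$$
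We obtain the following sharp version.

\begin{theorem}\label{thm:sub}
Let $1\le d<n$ and $D\ge1$. Then the following hold:
\begin{enumerate}[1.]
\item If $d_U=d$ and $D_U\le D$, then $\omega(G_U)\le\max\{\Omega_q(n,d,D),\,d+2\}$. The maximum equals $\Omega_q(n,d,D)$ whenever $q>2$ or $T(n,d,D)\ge3$;
\item If $d\le n/2$ or $D=d$, there is a vector space $U$ with $d_U=d$, $D_U\le D$ and $\omega(G_U)\ge\Omega_q(n,d,D)$.
\end{enumerate}
\end{theorem}

The next corollary makes the comparison with~\cite{reis} explicit.

\begin{corollary}
Let $U\subsetneq\F_{q^n}$ be a non zero vector space. Then the following hold:
\begin{enumerate}[1.]
\item Either $\omega(G_U)\le d_U+2$ or $\omega(G_U)\le q^T+1$, where
$$T=T(n,d_U,D_U)\le\min\left\{\max\left\{D_U,\frac23d_U\right\},\ \frac{d_U+D_U}{2}\right\};$$
\item If $D_U\ge3$ and $d_U\le\frac32D_U$, then $\omega(G_U)=q^{D_U}$.
\end{enumerate}
\end{corollary}

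\begin{proof}
Write $T=ih$ with $h\le D_U$ and $(2i-1)h\le d_U$. Then $2T\le d_U+D_U$. Moreover, $T\le D_U$ if $i=1$, and $T\le\frac23d_U$ if $i\ge2$. So item 1 follows from Theorem~\ref{thm:sub}. In item 2 we have $T=D_U\ge 3$ and $d_U<2T$, hence $\omega(G_U)\le q^{D_U}$. Equality is attained by a clique $a\F_{q^{D_U}}$.
\end{proof}

The constant $2/3$ cannot be lowered. If $h\mid n$ and $n\ge6h$, Theorem~\ref{thm:sub} provides a space with $d_U=3h$, $D_U\le h$ and $\omega(G_U)\ge q^{2h}$.

Theorem~\ref{thm:max} concerns the best spaces of a given dimension. For an arbitrary hyperplane, Theorem 5.5 in~\cite{reis} gives $\log_q\omega(G_U)=n/2+O(1)$. Our last result describes what happens in higher codimension.

\begin{theorem}\label{thm:codim}
Let $c\ge3$, let $n>c$ and set $\gamma=1-\frac1{c-1}$. Then the following hold:
\begin{enumerate}[1.]
\item Every vector space $U\subsetneq\F_{q^n}$ of dimension $n-c$ satisfies
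$$\omega(G_U)\ge q^{\,n/2-Cn^{\gamma}},\quad\text{where } C=10^6(cp)^{3c};$$
\item If $n$ is large enough in terms of $c$, then all but a proportion of at most $nq^{-n/4}$ of these spaces satisfy
$$\omega(G_U)\le q^{\,n/2-n^{\gamma}/(12c)}+n.$$
\end{enumerate}
\end{theorem}

Thus, for fixed $q$ and $c$, the difference $n/2-\log_q\omega(G_U)$ has order exactly $n^{\gamma}$ for almost all $U$, and it never has larger order. For instance, the order is $\sqrt n$ in codimension three. By contrast, Theorem~\ref{thm:max} shows that this difference is at most $c/2$ for the best spaces.

\section{Cliques and products of vector spaces}
We need the following theorem of Hou, Leung and Xiang~\cite{hlx}.

\begin{lemma}\label{lem:kneser}
Let $V,W\subseteq\F_{q^n}$ be non zero vector spaces and let $H$ be the subfield $\{x\in\F_{q^n}\,|\,xVW\subseteq VW\}$. Then $\dim VW\ge\dim V+\dim W-\dim H$.
\end{lemma}

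By Theorem 3.1 in~\cite{reis}, a maximal clique of $G_U$ is a disjoint union $V\cup\{\beta_1,\ldots,\beta_r\}$ with the following properties. The set $V$ consists of the vertices of the clique whose squares lie in $U$, and it is a vector space. The elements $\beta_1,\ldots,\beta_r$ are linearly independent modulo $V$. If $t=\dim V$, we say that the clique has \emph{type} $(t,r)$. It has $q^t+r$ vertices. The next theorem strengthens the inequality $r+t\le d_U$, proved in~\cite{reis} for $t\ge1$.

\begin{theorem}\label{thm:structure}
For a maximal clique of type $(t,r)$ in $G_U$, where $d_U\ge 1$, the following hold:
\begin{enumerate}[1.]
\item $t\le T(n,d_U,D_U)$;
\item If $r\ge1$, then $2t+r\le d_U+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $t=0$, item 1 is trivial. In this case item 2 holds because $\beta_1\beta_2,\ldots,\beta_1\beta_r$ are linearly independent elements of $U$.

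Let $t\ge1$ and let $W$ be the span of the clique. Then $Y:=VW$ is contained in $U$. Let $H=\F_{q^h}$ be the stabilizer of $Y$, as in Lemma~\ref{lem:kneser}. Both $(HV)W$ and $(HV)(HV)$ lie in $HY=Y$. Therefore the elements of $HV$ can be added to the clique, and their squares lie in $U$. By maximality, $HV=V$. For a non zero $a\in V$ we have $a^2H\subseteq U$, so $h\le D_U$.

Write $t=ih$ and $\dim HW=t+lh$ with $l\ge0$. Since $V(HW)=Y$, Lemma~\ref{lem:kneser} gives
\begin{equation}\label{eq:Y}
\dim Y\ge2t+(l-1)h.
\end{equation}
In particular $d_U\ge(2i-1)h$, which proves item 1.

Now let $r\ge1$. As $\beta_1V\subseteq Y$, multiplication by $\beta_1$ induces an $H$-linear map $HW/V\to\F_{q^n}/Y$. This map is non zero, because $\beta_1^2\notin U$. Its kernel is then a proper $H$-subspace of $HW/V$, and so has dimension at most $(l-1)h$ over $\F_q$. The classes of $\beta_2,\ldots,\beta_r$ span a space of dimension $r-1$ that is mapped into $U/Y$. Hence
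$$d_U-\dim Y\ge r-1-(l-1)h.$$
Adding this to~\eqref{eq:Y} yields item 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}
Put $T=T(n,d,D)$ and $\Omega=\Omega_q(n,d,D)$, and recall that $d\le2T$. We treat the two items in turn.

\begin{enumerate}[1.]
\item Take a largest clique and let $(t,r)$ be its type. If $r=0$, its size is at most $q^T$ by Theorem~\ref{thm:structure}. If $r\ge1$, the same theorem shows that $t\le\lfloor d/2\rfloor$ and that the size is at most
$$\varphi(t):=q^t+d+1-2t.$$
The function $\varphi$ is convex, so it is enough to look at $t=0$ and $t=\lfloor d/2\rfloor$. We have $\varphi(0)=d+2$. For even $d$ we have $\varphi(d/2)=q^{d/2}+1\le\Omega$. For odd $d\ge3$ we have $\varphi(\frac{d-1}2)=q^{(d-1)/2}+2\le q^{(d+1)/2}\le\Omega$. This proves the bound. If $q>2$ or $T\ge3$, then $2T+1\le q^T$, and hence $d+2\le\Omega$.

\item Write $T=ih$ with $h\mid n$, $h\le D$ and $(2i-1)h\le d$. If $d=2T$, we may and do take $h=1$. Fix $\theta$ with $\F_{q^n}=\F_q(\theta)$. For $j\le n/h$, let $E_j$ be the $\F_{q^h}$-span of $1,\theta,\ldots,\theta^{j-1}$, which has dimension $jh$. Set $s=\lceil d/h\rceil$ and choose $U$ of dimension $d$ with $E_{2i-1}\subseteq U\subseteq E_s$. Then $E_i$ is a clique of size $q^T$. If $d=2T$, then $U=E_{2T}$ and the vertex $\theta^T$ can be added to this clique. So $\omega(G_U)\ge\Omega$.

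The inequality $D_U\le D$ is trivial if $D=d$, so assume that $d\le n/2$. Suppose that $b\F_{q^{h'}}\subseteq U$ with $b\ne0$, and let $\zeta\in\F_{q^{h'}}^*$ have order $e$. For each $j\ge 0$ we have $b\zeta^j=u_j(\theta)$ for a unique polynomial $u_j\in\F_{q^h}[X]$ of degree at most $s-1<n/(2h)$. The polynomial $u_ju_{j+2}-u_{j+1}^2$ vanishes at $\theta$ and has degree less than $n/h$, so it is zero. Thus $u_j=u_0(u_1/u_0)^j$. Since $u_e=u_0$, the rational function $u_1/u_0$ is a root of unity, hence a constant. Therefore $\zeta\in\F_{q^h}$, and we conclude that $D_U\le h\le D$.\qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:max}}
Theorem~\ref{thm:sub} with $D=d$ gives
$$\Omega_q(n,d)\le\omega_{q,n}(d)\le\max\{\Omega_q(n,d),d+2\},$$
and it settles every case except $q=2$ with $T(n,d)\le2$. In this remaining case $d\le4$ and $\Omega_2(n,d)\in\{d+1,d+2\}$, with value $d+1$ for $d=3,4$. It suffices to decide when a clique of size $d+2$ exists.

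Let $\theta\in\F_{2^n}\setminus\F_2$. For $d=1$, the set $\{0,\theta,\theta^{-1}\}$ is a clique for $U=\F_2$. For $d=2$, the set $\{0,\theta,\theta+1,\theta^2+\theta\}$ is a clique for $U=(\theta^2+\theta)(\F_2+\F_2\theta)$. If $d+1$ divides $n$, let $U$ be the space of elements of trace zero in $\F_{2^{d+1}}$. This field has a self-dual basis over $\F_2$ (see~\cite{sl}), and such a basis together with $0$ is a clique of size $d+2$.

Conversely, let $d\in\{3,4\}$ and suppose that $G_U$ has a clique of size $d+2$, with $d_U=d$. We have to show that $d+1$ divides $n$. Since $2^{T(n,d)}<d+2$ and $\varphi(1)=\varphi(2)=d+1$, the clique has type $(0,r)$ with $r=d+1$. The ratios $\beta_1/\beta_i$ do not all lie in $\F_4$, because $r\ge4$. So we may assume that $x=\beta_1/\beta_2$ has degree at least $3$ over $\F_2$. As $T(n,d)\le2$, no divisor of $n$ lies between $3$ and $d$. Hence $x$ has degree at least $r$. If the degree equals $r$, then $r$ divides $n$ and we are done. Assume that it exceeds $r$.

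Let $W$ be the span of $\beta_1,\ldots,\beta_r$ and let $W_i$ be the span of the $\beta_j$ with $j\ne i$. Comparing dimensions, $U=\beta_iW_i$ for every $i$. So $(\beta_1/\beta_i)W_1\subseteq W$, and in particular $xW_1\subseteq W$. As in Section 2 of~\cite{bsz}, this produces a geometric progression. Indeed, the conditions $a\in W_1$, $ax\in W_1,\ldots,ax^{r-2}\in W_1$, imposed one after the other on $a\in W$, each lower the dimension by at most one. Hence some $a\ne0$ satisfies all of them. Then $a,ax,\ldots,ax^{r-2}$ is a basis of $W_1$, and adding $ax^{r-1}$ gives a basis of $W$.

It follows that $\beta_1/\beta_i=g_i(x)$ for a polynomial $g_i\in\F_2[X]$ of degree $s\le r-1$. If $s\ge2$, then $ax^{r-s}\in W_1$ and so $ax^{r-s}g_i(x)\in W$. This is impossible, since $x$ has degree greater than $r$. Hence the $r\ge4$ distinct ratios $\beta_1/\beta_i$ all lie in $\{1,x,x+1\}$, a contradiction.\qed

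\section{Systems of bilinear forms over finite fields}
In this section and the next, $k\ge2$ is an integer and $K$ is a finite field of characteristic $p$.

\begin{definition}
A \emph{system} over $K$ is a finite dimensional $K$-vector space $M$ with symmetric bilinear forms $B_0,\ldots,B_k$, where $B_0$ is non degenerate. A subspace $V\subseteq M$ is \emph{null} if every $B_i$ vanishes on $V\times V$. The \emph{defect} $\Delta(M)$ is the minimum of $\dim_KM-2\dim_KV$ over the null subspaces $V$. The orthogonal sum of two systems is denoted by $M\perp M'$.
\end{definition}

Clearly $0\le\Delta(M)\le\dim_KM$. We use the following standard decomposition, which is valid in every characteristic.

\begin{lemma}\label{lem:witt}
A non degenerate symmetric bilinear space over a finite field is the orthogonal sum of at most two lines and a space that has a totally isotropic subspace of half its dimension.
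\end{lemma}

\begin{proof}
Let $b$ be the form. If $b(v,v)=0$ with $v\ne0$, choose $w$ with $b(v,w)=1$ and split off the non degenerate plane spanned by $v$ and $w$. Repeat this until no such $v$ is left. What remains has an orthogonal basis, and its dimension is at most two by the Chevalley--Warning theorem.
\end{proof}

The next lemma gives approximate versions of Witt cancellation and of Springer's theorem on extensions of odd degree. Its last item adapts Scharlau's transfer argument~\cite{scharlau}.

\begin{lemma}\label{lem:defect}
For systems $M$ and $M'$ over $K$, the following hold:
\begin{enumerate}[1.]
\item $\Delta(M\perp M')\le\Delta(M)+\Delta(M')$;
\item $\Delta(M)\le\Delta(M\perp M')+\Delta(M')$;
\item If $K'/K$ has odd degree $m$ and $M_{K'}$ is the system over $K'$ obtained by extending scalars, then $\Delta(M)\le m\,\Delta(M_{K'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
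Item 1 holds because a direct sum of null subspaces is null.

For item 2, let $V_1\subseteq M\perp M'$ and $V_2\subseteq M'$ be null subspaces of largest dimension. Set
$$Y=\{(x,y)\in V_1\,|\,y\in V_2\},\qquad Z=\{z\in V_2\,|\,(0,z)\in V_1\}.$$
The projection $V$ of $Y$ to $M$ is null and has dimension $\dim Y-\dim Z$. Let $Z^\perp\subseteq M'$ be the orthogonal complement of $Z$ with respect to $B_0$. It contains $V_2$ and the projection of $V_1$ to $M'$. So $Y$ is the kernel of a linear map $V_1\to Z^\perp/V_2$, and
$$\dim V\ge\dim V_1-(\dim M'-\dim Z-\dim V_2)-\dim Z.$$
Thus $\dim V\ge\dim V_1+\dim V_2-\dim M'$, which gives item 2.

For item 3, regard $N=M\otimes_KK'$ as a system over $K$ with the forms $\Tr_{K'/K}\circ B_i$. Null subspaces of $M_{K'}$ are null in $N$, so $\Delta(N)\le m\Delta(M_{K'})$. The forms on $N$ are $B_i\otimes b$, where $b(x,y)=\Tr_{K'/K}(xy)$. Apply Lemma~\ref{lem:witt} to $b$. Exactly one line occurs, since $m$ is odd. Hence $N=M_1\perp N_0$, where $\Delta(N_0)=0$ and $M_1$ is $M$ with all its forms multiplied by the same non zero scalar. By item 2, $\Delta(M)=\Delta(M_1)\le\Delta(N)$.
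\end{proof}

\subsection{Trace systems}
The systems that arise from the graphs $G_U$ have a special shape.

\begin{definition}
Let $L/K$ be a finite extension, let $\delta\in L^*$ and $\theta=(\theta_1,\ldots,\theta_k)\in L^k$, and put $\theta_0=1$. The \emph{trace system} $[L,\delta,\theta]$ is the space $L$ with the forms $B_i(x,y)=\Tr_{L/K}(\delta\theta_ixy)$ for $0\le i\le k$. It is \emph{primitive} if $L=K(\theta_1,\ldots,\theta_k)$.
\end{definition}

\begin{lemma}\label{lem:primitive}
Every trace system is the orthogonal sum of a system of defect zero and at most two primitive trace systems.
\end{lemma}

\begin{proof}
Given $[L,\delta,\theta]$, put $L_0=K(\theta_1,\ldots,\theta_k)$ and apply Lemma~\ref{lem:witt} to the $L_0$-bilinear form $b(x,y)=\Tr_{L/L_0}(\delta xy)$. Since $B_i=\Tr_{L_0/K}(\theta_ib)$, the decomposition is orthogonal for every $B_i$, and the $L_0$-subspaces that are totally isotropic for $b$ are null. A line $L_0v$ in the decomposition is isomorphic to the primitive system $[L_0,b(v,v),\theta]$.
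\end{proof}

\section{Curves over finite fields}
Throughout this section, $A:=k(kp)^k$. Our aim is to show that a trace system of dimension $n$ has defect $O(n^{1-1/k})$. To do so we pass a curve of small degree through the point $\theta$, and use it to trade the system for a much smaller one. We refer to~\cite{rosen, stichtenoth} for the theory of function fields. The first lemma provides equations for the curve.

\begin{lemma}\label{lem:equations}
Let $L=K(\theta_1,\ldots,\theta_k)$ have degree $n$ over $K$. There are $f_1,\ldots,f_k\in K[X_1,\ldots,X_k]$ that vanish at $\theta$, have $L$-linearly independent gradients at $\theta$, and satisfy $\prod_{i=1}^k\deg f_i\le(kp)^kn$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\mathcal P_j$ be the space of polynomials of degree less than $p^j$ in each variable, and let $S_j=\{f(\theta)\,|\,f\in\mathcal P_j\}$. Let $\Gamma_j\subseteq L^k$ be the $L$-span of the gradients $\nabla f(\theta)$, where $f\in\mathcal P_j$ and $f(\theta)=0$. Put $r_j=k-\dim_L\Gamma_j$. The spaces $\Gamma_j$ increase and $\Gamma_0=0$. Moreover, $\Gamma_j=L^k$ for large $j$, because the minimal polynomials of the $\theta_i$ are separable. We claim that
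\begin{equation}\label{eq:growth}
\dim_KS_j\ge p^{r_j}\dim_KS_{j-1}\qquad(j\ge1).
\end{equation}

Choose a set $I$ of $r_j$ coordinates such that no non zero vector of $\Gamma_j$ is supported on $I$. Let $\alpha$ run over the $p^{r_j}$ vectors in $\{0,\ldots,p-1\}^k$ that are supported on $I$. The map
$$(a_\alpha)_\alpha\mapsto\sum_\alpha\theta^\alpha a_\alpha^p,\qquad a_\alpha\in S_{j-1},$$
is additive and takes values in $S_j$. By counting elements, \eqref{eq:growth} follows if this map is injective.

Suppose that it is not. Take a non zero tuple in the kernel for which $w=\max\{\alpha_1+\cdots+\alpha_k\,|\,a_\alpha\ne0\}$ is as small as possible. Clearly $w\ge1$. Write $a_\alpha=g_\alpha(\theta)$ with $g_\alpha\in\mathcal P_{j-1}$. The polynomial $f=\sum_\alpha X^\alpha g_\alpha^p$ lies in $\mathcal P_j$ and vanishes at $\theta$. Its gradient at $\theta$ lies in $\Gamma_j$ and is supported on $I$, so it is zero. Choose $i$ such that $\alpha_i>0$ for some $\alpha$ with $a_\alpha\ne0$. If $\mathbf e_i$ is the $i$-th unit vector, then
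$$0=\frac{\partial f}{\partial X_i}(\theta)=\sum_{\alpha:\,\alpha_i>0}\theta^{\alpha-\mathbf e_i}(\alpha_ia_\alpha)^p.$$
This gives a non zero tuple in the kernel with a smaller value of $w$, a contradiction. So~\eqref{eq:growth} holds.

For $1\le i\le k$, let $j_i$ be the least $j$ with $\dim_L\Gamma_j\ge i$. Then $\sum_{j\ge1}r_j=\sum_i(j_i-1)$, and~\eqref{eq:growth} gives $\prod_ip^{j_i-1}\le n$. We can choose successively $f_i\in\mathcal P_{j_i}$ vanishing at $\theta$ and with independent gradients there. Since $\deg f_i\le kp^{j_i}$, the result follows.
\end{proof}

In what follows, the genus and the degrees of divisors of a function field are taken over its full constant field. The genus estimate below uses interpolation by a B\'ezoutian, a classical device; see~\cite{cp} for general interpolation bounds of this kind.

\begin{lemma}\label{lem:curve}
Let $L=K(\theta_1,\ldots,\theta_k)$ have degree $n$ over $K$. There is a function field $F/K$ in one variable, with a place $P$, an effective divisor $H\ne0$ and elements $x_1,\ldots,x_k\in\LL(H)$, for which the following hold:
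\begin{enumerate}[1.]
\item $P$ is not in the support of $H$, its residue field is $L$, and $x_i(P)=\theta_i$;
\item If $K_0$ is the full constant field of $F$ and $\kappa=[K_0:K]$, then $\kappa\deg H\le An^{1-1/k}$;
\item The genus $g$ of $F$ is at most $A\deg P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the polynomials of Lemma~\ref{lem:equations} so that their degrees satisfy $e_1\le\cdots\le e_k$. After renumbering the variables, we may assume that $J=\det(\partial f_i/\partial X_j)_{i,j<k}$ does not vanish at $\theta$. By the Jacobian criterion, the $K$-scheme $f_1=\cdots=f_{k-1}=0$ is smooth of dimension one at the closed point defined by $\theta$. Let $\mathcal C$ be its irreducible component through that point. Let $F$ be the function field of $\mathcal C$, let $P$ be the place given by the point, and let $x_i$ be the coordinate functions. Take for $H$ the least effective divisor with $x_1,\ldots,x_k\in\LL(H)$. Then item 1 holds.

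The number $\kappa\deg H$ is the degree of the projective closure of $\mathcal C$. By B\'ezout's inequality (see Section 12.3 in~\cite{fulton}),
\begin{equation}\label{eq:bezout}
\kappa\deg H\le e_1\cdots e_{k-1}\le(e_1\cdots e_k)^{1-1/k}\le An^{1-1/k}.
\end{equation}
This is item 2.

Since $J(x_1,\ldots,x_k)\ne0$, the extension $F/K_0(x_k)$ is finite and separable. Let $\sigma_1,\ldots,\sigma_e$ be its embeddings into an algebraic closure of $K_0(x_k)$. The points $y_a=(\sigma_ax_1,\ldots,\sigma_ax_{k-1})$ are distinct. For $i<k$ write
$$f_i(Y,x_k)-f_i(Z,x_k)=\sum_{j<k}f_{ij}(Y,Z)(Y_j-Z_j),$$
where $f_{ij}$ has degree at most $e_i-1$, and put $\Phi=\det(f_{ij})$. For $a\ne b$, the matrix $(f_{ij}(y_a,y_b))$ annihilates $y_a-y_b$, so $\Phi(y_a,y_b)=0$. On the other hand, $\Phi(y_a,y_a)=\sigma_aJ(x_1,\ldots,x_k)\ne0$. The polynomials $\Phi(Y,y_b)$ have degree at most $s=\sum_{i<k}(e_i-1)$. So the matrix of values of the monomials of degree at most $s$ at $y_1,\ldots,y_e$ has rank $e$.

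It follows that $F/K_0(x_k)$ has a basis $z_1,\ldots,z_e$ contained in $\LL(sH)$. For large $N$, the elements $z_ax_k^j$ with $0\le j\le N$ and the Riemann--Roch theorem give
$$(N+1)e\le\dim_{K_0}\LL\big(sH+N(x_k)_\infty\big)=s\deg H+Ne+1-g.$$
Hence $g\le s\deg H$. By~\eqref{eq:bezout}, $g\le k\,e_1\cdots e_k/\kappa\le An/\kappa=A\deg P$.
\end{proof}

We also need small representatives for divisor classes modulo two.

\begin{lemma}\label{lem:class}
Let $F$ be a function field of genus $g$ with full constant field $\F_Q$, where $Q\ge2^{128A}$. Let $P$ be a place of degree $\nu\ge32$ with $g\le A\nu$. Let $R$ be a divisor prime to $P$ and let $H$ be an effective divisor of degree at most $\nu$. Then there is $f\in F$ with $f(P)=1$ and
$$\dv f=R+2Z-E,$$
where $E$ is either zero or a place of degree at most $\nu/8$ outside the support of $H$, and $Z$ is a divisor prime to $P$ and $E$.
\end{lemma}

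\begin{proof}
Let $\mathrm{Cl}_P$ be the group of divisors prime to $P$, modulo the divisors of the functions $f$ with $f(P)=1$. Put $G=\mathrm{Cl}_P/2\mathrm{Cl}_P$. The group $\mathrm{Cl}_P$ is an extension of the divisor class group $\Z\times\mathrm{Cl}^0$ by a cyclic group. The finite group $\mathrm{Cl}^0$ consists of points of the Jacobian, so it has at most $4^g$ elements killed by $2$. Hence $\#G\le4^{g+1}$.

Choose an integer $N\equiv\deg R\pmod2$ with $\nu/16\le N\le\nu/8$. For a character $\chi$ of $G$, set
$$\psi(\chi)=\sum_{\deg P'\mid N}\deg P'\cdot\chi(P')^{N/\deg P'},$$
where $P'$ runs over places. The place $P$ does not occur, since $\nu>N$. We use Weil's Riemann hypothesis for curves and their $L$-functions (see Chapters 5 and 9 in~\cite{rosen}). For the trivial character and for $\chi=(-1)^{\deg}$, it gives
$$\chi(R)\psi(\chi)=\psi(1)\ge Q^N-2gQ^{N/2}.$$
Any other $\chi$ is non trivial on the classes of degree zero. Its $L$-function is then a polynomial of degree at most $2g-2+\nu$ whose inverse roots have modulus $Q^{1/2}$. So $|\psi(\chi)|\le(2g+\nu)Q^{N/2}$.

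Let $S$ be the sum of $\deg P'$ over the places $P'$ such that $\deg P'$ divides $N$ and $(N/\deg P')P'$ has the same class as $R$ in $G$. By orthogonality,
$$\#G\cdot S=\sum_\chi\chi(R)\psi(\chi)\ge Q^N-\#G\,(2g+\nu)Q^{N/2}.$$
Our hypotheses give
$$\#G\,(2g+2\nu)\le2^{2A\nu+2}\cdot4A\nu<2^{4A\nu}\le Q^{N/2}.$$
Therefore $S>\nu\ge\deg H$, and some place $P'$ counted in $S$ lies outside the support of $H$.

Put $E=P'$ if $N/\deg P'$ is odd, and $E=0$ otherwise. Then $E$ and $R$ have the same class in $G$. This gives $f$, and a divisor $Z$ prime to $P$. If $E\ne0$, weak approximation provides $u$ with $u(P)=1$ and $v_E(u)=-v_E(Z)$. We then replace $f$ by $fu^2$ and $Z$ by $Z+\dv u$.
\end{proof}

We can now bound the defect. The null subspaces below come from the residue theorem, as in the usual construction of self-orthogonal algebraic geometry codes~\cite{stichtenoth}.

\begin{proposition}\label{prop:defect}
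If $\#K\ge2^{128A}$, then every trace system $M$ of dimension $n$ over $K$ satisfies $\Delta(M)\le64An^{1-1/k}$.
\end{proposition}

\begin{proof}
We use induction on $n$ and write $\rho=An^{1-1/k}$. By Lemma~\ref{lem:primitive} and item 1 in Lemma~\ref{lem:defect}, it suffices to show that $\Delta(M)\le32\rho$ for every primitive system $M=[L,\delta,\theta]$ of dimension at most $n$.

Take $F$, $P$, $H$ and $x_1,\ldots,x_k$ as in Lemma~\ref{lem:curve}, and put $x_0=1$. If $\deg P<32\deg H$, then
$$\Delta(M)\le\dim_KM=\kappa\deg P<32\kappa\deg H\le32\rho.$$
So assume that $\deg P\ge32\deg H\ge32$.

Choose a differential $\eta_0$ with a simple pole of residue $\delta$ at $P$. For instance, take $\eta_0=u\,d\pi/\pi$, where $\pi$ is a local parameter at $P$ and $u(P)=\delta$. The divisor $R=H-P-\dv\eta_0$ is prime to $P$. Let $f$, $Z$ and $E$ be given by Lemma~\ref{lem:class}. The differential $\eta=f\eta_0$ has residue $\delta$ at $P$, and
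\begin{equation}\label{eq:eta}
\dv\eta=2Z+H-P-E.
\end{equation}
If $E$ is a place, then $\eta$ has a simple pole there, with residue $\delta'\ne0$ in the residue field $L'$ of $E$. In this case put $M'=[L',\delta',(x_1(E),\ldots,x_k(E))]$. If $E=0$, put $M'=0$. In both cases $\dim_KM'=\kappa\deg E\le n/8$.

Let $V$ be the image of the evaluation map $\LL(Z)\to M\perp M'$ at $P$ and $E$. For $v,w\in\LL(Z)$ and $0\le i\le k$, Eq.~\eqref{eq:eta} shows that $\dv(x_ivw\eta)\ge-P-E$. By the residue theorem, the traces to $K$ of the residues of $x_ivw\eta$ at $P$ and $E$ add up to zero. This says exactly that $V$ is null.

The kernel of the evaluation map is $\LL(Z-P-E)$, which is contained in $\LL(Z+H-P-E)=\LL(\dv\eta-Z)$. By the Riemann--Roch theorem and~\eqref{eq:eta},
$$\dim_{K_0}V\ge\deg Z+1-g=\frac{\deg P+\deg E-\deg H}{2}.$$
Hence $\Delta(M\perp M')\le\kappa\deg H\le\rho$. Item 2 in Lemma~\ref{lem:defect} and the induction hypothesis now give
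$$\Delta(M)\le\rho+64A(n/8)^{1-1/k}\le\rho+\frac{64}{\sqrt8}\,\rho<32\rho,$$
where we used that $k\ge2$.
\end{proof}

\section{The case $d_U=n-c$}
In this section $c\ge3$, $k=c-1$, and $\Tr$ is the trace of $\F_{q^n}$ over $\F_q$. We write $U^\perp$ for the orthogonal complement of $U$ with respect to the form $\Tr(xy)$. The map $U\mapsto U^\perp$ is a bijection from the spaces of dimension $n-c$ to those of dimension $c$.

For the upper bound in Theorem~\ref{thm:codim} we need a linear Pl\"unnecke inequality. Such inequalities are due to Lecouvey~\cite{lecouvey}. We include the short proof, which follows Petridis~\cite{petridis}.

\begin{lemma}\label{lem:plunnecke}
Let $\Lambda,V\subseteq\F_{q^n}$ be non zero vector spaces and let $\rho=\dim\Lambda V/\dim V$. There is a non zero subspace $X\subseteq V$ with $\dim\Lambda^jX\le\rho^j\dim X$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Choose a non zero $X\subseteq V$ for which $\rho_0=\dim\Lambda X/\dim X$ is least, so that $\rho_0\le\rho$. Let $W$ be a vector space with basis $w_1,\ldots,w_m$. Let $W_i$ be the span of $w_1,\ldots,w_i$, and let $X_i=\{x\in X\,|\,w_ix\in W_{i-1}X\}$. Then $\dim W_iX-\dim W_{i-1}X=\dim X-\dim X_i$. Since $w_i\Lambda X_i\subseteq W_{i-1}\Lambda X$, we also have
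$$\dim W_i\Lambda X-\dim W_{i-1}\Lambda X\le\dim\Lambda X-\dim\Lambda X_i\le\rho_0(\dim X-\dim X_i).$$
Summing over $i$ gives $\dim W\Lambda X\le\rho_0\dim WX$. Now take $W=\Lambda^{j-1}$ and use induction on $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:codim}}
Note that $\gamma=1-1/k$. We treat the two items in turn.

\begin{enumerate}[1.]
\item Let $\delta,\delta\theta_1,\ldots,\delta\theta_k$ be a basis of $U^\perp$, and consider the trace system $M=[\F_{q^n},\delta,\theta]$ over $\F_q$. A subspace $V$ is null if and only if $V^2\subseteq U$, and in that case $V$ is a clique of $G_U$.

Let $A=k(kp)^k$ and $m=128A+1$, and put $K'=\F_{q^m}$. The algebra $\F_{q^n}\otimes_{\F_q}K'$ is a product of at most $m$ fields, each of degree at most $n$ over $K'$. So $M_{K'}$ is an orthogonal sum of at most $m$ trace systems over $K'$, each of dimension at most $n$. Since $\#K'\ge2^{128A}$ and $m$ is odd, Proposition~\ref{prop:defect} and Lemma~\ref{lem:defect} give
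$$\Delta(M)\le m\,\Delta(M_{K'})\le64Am^2n^\gamma.$$
Hence there is a null subspace of dimension at least $n/2-32Am^2n^\gamma$. As $A\le(cp)^c$, we have $32Am^2\le10^6A^3\le C$.

\item Let $j$ be the least integer with $\binom{j+k}{k}>n/2$. We take $n$ so large that $j\ge2k$. Then
$$\frac{j^k}{k!}\le\binom{j+k-1}{k}\le\frac n2\quad\text{and}\quad\binom{j+k}{k}=\frac{j+k}{j}\binom{j+k-1}{k}\le\frac{3n}4.$$
In particular, $j\le kn^{1/k}$ and $j\le n$.

Choose $\lambda_0,\ldots,\lambda_k\in\F_{q^n}$ uniformly and independently, and let $\Lambda$ be their span. There are at most $q^{3n/4}$ homogeneous polynomials of degree $j$ in $k+1$ variables over $\F_q$. By the Schwartz--Zippel lemma, each non zero one vanishes at $(\lambda_0,\ldots,\lambda_k)$ with probability at most $jq^{-n}$. So, with probability at least $1-nq^{-n/4}$, none of them vanishes there. In that event the $\lambda_i$ are linearly independent and $\dim\Lambda^j=\binom{j+k}{k}>n/2$. Conditioned on linear independence, $\Lambda$ is uniformly distributed among the spaces of dimension $c$. Thus all but a proportion of at most $nq^{-n/4}$ of the spaces $U$ satisfy $\dim(U^\perp)^j>n/2$.

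Fix such a $U$ and let $\Lambda=U^\perp$. Then $\Lambda^{2j}=\F_{q^n}$. Indeed, otherwise $\Lambda^j$ would be totally isotropic for a non degenerate form $\Tr(\delta xy)$, and its dimension would be at most $n/2$.

Take a largest clique of $G_U$, of type $(t,r)$, and let $V$ be its vector space part. Since $r\le n$, it suffices to show that $t\le n/2-n^\gamma/(12c)$. We may assume that $t\ge1$. From $V^2\subseteq U$ we get $\Lambda V\subseteq V^\perp$, so $t\le\dim\Lambda V\le n-t$. Lemma~\ref{lem:plunnecke} yields
$$n=\dim\Lambda^{2j}X\le\left(\frac{n-t}{t}\right)^{2j}\dim X\le\left(\frac{n-t}{t}\right)^{2j}\frac n2.$$
Hence $(n-t)/t\ge2^{1/(2j)}$. Since $\tanh$ is concave on $[0,\infty)$ and $\tanh(\frac12\ln2)=\frac13$, we obtain
$$\frac{n-2t}{n}\ge\frac{2^{1/(2j)}-1}{2^{1/(2j)}+1}=\tanh\left(\frac{\ln2}{4j}\right)\ge\frac1{6j}.$$
Therefore $t\le n/2-n/(12j)\le n/2-n^\gamma/(12c)$.\qed
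\end{enumerate}

We close with a comment on the scope of these results.

\begin{remark}
The constant $C$ in Theorem~\ref{thm:codim} has not been optimized. Its dependence on $p$ comes only from Lemma~\ref{lem:equations}, and we have not removed it. Also, item 2 in Theorem~\ref{thm:sub} does not cover $d>n/2$ with $D<d$. Some restriction is needed in that range. For instance, let $q$ be even, let $h\mid n$ and suppose that $h(n-d)<n$. The condition $b\F_{q^h}\subseteq U$ amounts to $h(n-d)$ linear equations in $b$, and every element is a square. So every $U$ of dimension $d$ has $D_U\ge h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bsz} C.~Bachoc, O.~Serra and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, arXiv:1501.00602.

\bibitem{cp} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem{ekl} S.~Eliahou, M.~Kervaire and C.~Lecouvey, \emph{On the product of vector spaces in a commutative field extension}, arXiv:0802.4186.

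\bibitem{fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{gr} J.~Godard and L.~Reis, \emph{Graphs from quadratic forms and vector spaces over finite fields}, arXiv:2605.21866.

\bibitem{hp} B.~Hanson and G.~Petridis, \emph{Refined estimates concerning sumsets contained in the roots of unity}, Proc. Lond. Math. Soc. 122 (2021), 353--358.

\bibitem{hlx} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem{kyy} S.~Kim, C.~H.~Yip and S.~Yoo, \emph{Paley-like quasi-random graphs arising from polynomials}, arXiv:2405.09319.

\bibitem{lecouvey} C.~Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, arXiv:1109.0134.

\bibitem{petridis} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

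\bibitem{reis} L.~Reis, \emph{Paley-like graphs over finite fields from vector spaces}, arXiv:2210.03236.

\bibitem{rosen} M.~Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.

\bibitem{scharlau} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem{sl} G.~Seroussi and A.~Lempel, \emph{Factorization of symmetric matrices and trace-orthogonal bases in finite fields}, SIAM J. Comput. 9 (1980), 758--767.

\bibitem{stichtenoth} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
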